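# A SHORT PROOF OF THE BERCU–TOUATI INEQUALITIES FOR SELF-NORMALIZED MARTINGALES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the exponential inequalities of Bercu and Touati for martingales heavy on left. It rests on two facts: $\exp(x-x^2/2)$ is at most $1+\tanh x$, and the hyperbolic tangent is an average of truncations. The first fact also yields their two-sided inequalities.

## 1. Introduction

Consider a real martingale $(M_n)$ with respect to a filtration $(\mathcal F_n)$, starting from $M_0=0$, with increments $\Delta M_n=M_n-M_{n-1}$. We assume throughout that it is locally square integrable, so that its total and predictable quadratic variations

$$[M]_n=\sum_{k=1}^n\Delta M_k^2\qquad\text{and}\qquad\langle M\rangle_n=\sum_{k=1}^n\mathbb E[\Delta M_k^2\mid\mathcal F_{k-1}]$$

are almost surely finite. De la Peña [4] showed that, under symmetry, the first of them is enough to control the deviations of $M_n$.

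**THEOREM 1.1** (De la Peña's inequality). *Suppose that each $\Delta M_k$ has a symmetric law given $\mathcal F_{k-1}$. For any $x,y>0$,*

$$\mathbb P(M_n\ge x,\ [M]_n\le y)\le\exp\Big(-\frac{x^2}{2y}\Big).\tag{1.1}$$

Bercu and A. Touati [2] went beyond symmetry in two ways. Their main result is that (1.1) and its self-normalized versions hold as soon as all the truncations of each increment have nonpositive conditional mean. They call such a martingale heavy on left. They also proved two-sided inequalities for arbitrary $(M_n)$, in which $[M]_n+\langle M\rangle_n$ takes the place of $[M]_n$.

The two-sided inequalities have since been sharpened. Delyon [6] proved and used the bound $\exp(x-x^2/6)\le1+x+x^2/3$, and Bercu and T. Touati [3] extended it to a one-parameter family. These arguments do not give the result for martingales heavy on left, since they retain $\langle M\rangle_n$.

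The difficulty of that result lies in Lemma 3.1 of [2], according to which

$$\mathbb E\Big[\exp\Big(tX-\frac{t^2}{2}X^2\Big)\Big]\le1\tag{1.2}$$

for $t\ge0$ and $X$ heavy on left. The proof in [2] integrates by parts against the distribution function of $X$ and splits the outcome into two integrals. It then needs the sign of one auxiliary function, the monotonicity of another, and a second integration by parts. Later work such as [11] quotes the lemma, and we know of no simpler proof. The subject is also covered by the monograph [1], whose treatment we have not been able to consult.

Our aim is to replace this analysis by the single line

$$\exp\Big(x-\frac{x^2}{2}\Big)\le\frac{e^x}{\cosh x}=1+\tanh x=1+\int_0^\infty T_a(x)\,w(a)\,da,\tag{1.3}$$

where $T_a(x)$ is $x$ truncated to $[-a,a]$ and $w=-\tanh''$ is positive on $(0,\infty)$. Taking expectations gives (1.2).

The inequality in (1.3) is familiar from the symmetric case. The bound $\cosh x\le\exp(x^2/2)$ underlies Lemma 6.1 of [4]. For tests of symmetry, Ramdas, Ruf, Larsson and Koolen [9] dominate $\exp(x-x^2/2)$ by one plus an odd function, and Vovk and Wang [10] dominate it by $e^x/\cosh x$. What we add is that the odd part of this last majorant is increasing and concave on $[0,\infty)$, so that truncated means control it and symmetry is not needed.

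Section 2 contains the pointwise bound and the two-sided inequalities. Section 3 treats (1.2), and Section 4 gives the inequalities for martingales heavy on left. Theorems 2.1, 2.2, 4.1 and 4.2 are those of [2], with the same numbers, hypotheses and constants. The proofs are collected in three appendices and use no result from the works cited. The main result needs only Appendices A and C.

## 2. Two-sided inequalities

Both families of inequalities come from the following elementary bound.

**LEMMA 2.1.** *Every real number $x$ satisfies*

$$\exp\Big(x-\frac{x^2}{2}\Big)\le1+\tanh x\le1+x+\frac{x^2}{2}.\tag{2.1}$$

PROOF. See Appendix A. □

The two outer terms of (2.1) lead to results that require nothing more of $(M_n)$.

**THEOREM 2.1.** *For any $x,y>0$,*

$$\mathbb P(|M_n|\ge x,\ [M]_n+\langle M\rangle_n\le y)\le2\exp\Big(-\frac{x^2}{2y}\Big).\tag{2.2}$$

In the self-normalized statements, $N/D\ge x$ is read as $N\ge xD$. The case $0/0$, which may occur when $a=0$, is therefore counted in the event.

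**THEOREM 2.2.** *Fix $a\ge0$ and $b,x,y>0$. Then*

$$\mathbb P\Big(\frac{|M_n|}{a+b\langle M\rangle_n}\ge x,\ \langle M\rangle_n\ge[M]_n+y\Big)\le2\exp\Big(-x^2\Big(ab+\frac{b^2y}{2}\Big)\Big)\tag{2.3}$$

*and*

$$\begin{aligned}&\mathbb P\Big(\frac{|M_n|}{a+b\langle M\rangle_n}\ge x,\ [M]_n\le y\langle M\rangle_n\Big)\\&\qquad\le2\inf_{p>1}\Big(\mathbb E\Big[\exp\Big(-(p-1)\frac{x^2}{1+y}\Big(ab+\frac{b^2}{2}\langle M\rangle_n\Big)\Big)\Big]\Big)^{1/p}.\end{aligned}\tag{2.4}$$

PROOF. Both theorems are proved in Appendix B. □

**REMARK 2.1.** The exponent used in Appendix B is symmetric in $[M]_n$ and $\langle M\rangle_n$. The same proof therefore allows them to be interchanged in (2.3) and (2.4), as noted in [2].

## 3. Truncations and random variables heavy on left

For $a>0$ and $x\in\mathbb R$, put

$$T_a(x)=\operatorname{sign}(x)\min(|x|,a).$$

**DEFINITION 3.1** ([2]). An integrable centered random variable $X$ is *heavy on left* when $\mathbb E[T_a(X)]\le0$ at every level $a>0$. It is *heavy on right* when the reverse inequality holds at every level.

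We state the key lemma directly in the conditional form needed for martingales. It involves no moment assumption.

**LEMMA 3.1.** *Let $X$ be a real random variable and $\mathcal G$ a sub-$\sigma$-field such that, for each $a>0$, $\mathbb E[T_a(X)\mid\mathcal G]\le0$ a.s. For any $t\ge0$,*

$$\mathbb E\Big[\exp\Big(tX-\frac{t^2}{2}X^2\Big)\,\Big|\,\mathcal G\Big]\le1+\mathbb E[\tanh(tX)\mid\mathcal G]\le1\qquad\text{a.s.}\tag{3.1}$$

PROOF. See Appendix A. □

**REMARK 3.1.** With $\mathcal G$ trivial, we obtain (1.2) for $t\ge0$ when $X$ is heavy on left. Changing $X$ into $-X$ gives it for $t\le0$ when $X$ is heavy on right. If $X$ is symmetric, the lemma applies to both $X$ and $-X$, and (1.2) holds for all real $t$. These are the three parts of Lemma 3.1 of [2].

**REMARK 3.2.** The integral in (1.3) cannot be replaced by a finite linear combination of truncations. Such a combination equals $cx$ near the origin, whereas $\exp(x-x^2/2)=1+x-x^3/3+O(x^4)$. The inequality would force $c=1$ and would then fail for small negative $x$.

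## 4. One-sided inequalities

We now come to the main result of [2].

**DEFINITION 4.1** ([2]). The martingale $(M_n)$ is *heavy on left* when $\mathbb E[T_a(\Delta M_n)\mid\mathcal F_{n-1}]\le0$ a.s. for each $n\ge1$ and each $a>0$.

**THEOREM 4.1.** *Suppose that $(M_n)$ is heavy on left. For any $x,y>0$,*

$$\mathbb P(M_n\ge x,\ [M]_n\le y)\le\exp\Big(-\frac{x^2}{2y}\Big).\tag{4.1}$$

The same hypothesis gives three self-normalized bounds.

**THEOREM 4.2.** *Suppose that $(M_n)$ is heavy on left, and fix $a\ge0$ and $b,x,y>0$. Then*

$$\mathbb P\Big(\frac{M_n}{a+b[M]_n}\ge x\Big)\le\inf_{p>1}\Big(\mathbb E\Big[\exp\Big(-(p-1)x^2\Big(ab+\frac{b^2}{2}[M]_n\Big)\Big)\Big]\Big)^{1/p},\tag{4.2}$$

$$\mathbb P\Big(\frac{M_n}{a+b[M]_n}\ge x,\ [M]_n\ge y\Big)\le\exp\Big(-x^2\Big(ab+\frac{b^2y}{2}\Big)\Big),\tag{4.3}$$

*and*

$$\begin{aligned}&\mathbb P\Big(\frac{M_n}{a+b\langle M\rangle_n}\ge x,\ [M]_n\le y\langle M\rangle_n\Big)\\&\qquad\le\inf_{p>1}\Big(\mathbb E\Big[\exp\Big(-(p-1)\frac{x^2}{y}\Big(ab+\frac{b^2}{2}\langle M\rangle_n\Big)\Big)\Big]\Big)^{1/p}.\end{aligned}\tag{4.4}$$

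PROOF. Both theorems are proved in Appendix C. □

**REMARK 4.1.** The proof uses only the condition on truncated means. Hence (4.1)–(4.3) hold for every adapted real process that starts from zero and satisfies this condition, whether or not its increments are integrable.

**REMARK 4.2.** The second inequality of (3.1) gives more than we need. If $(M_n)$ is heavy on left and $t\ge0$, it shows that

$$\prod_{k=1}^n\big(1+\tanh(t\Delta M_k)\big)=\exp\Big(tM_n-\sum_{k=1}^n\log\cosh(t\Delta M_k)\Big)$$

is a supermartingale. This is the statistic studied under symmetry in [10]. It dominates the supermartingale $\exp(tM_n-t^2[M]_n/2)$ of [2], and its correction term grows only linearly in a large increment.

## APPENDIX A

Here we prove Lemmas 2.1 and 3.1, and record the standard step from an exponential moment to a tail bound.

PROOF OF LEMMA 2.1. Since $(2k)!\ge2^kk!$, comparing power series gives $\cosh x\le\exp(x^2/2)$. Hence

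$$\exp\Big(x-\frac{x^2}{2}\Big)\le\frac{e^x}{\cosh x}=1+\tanh x.$$

This inequality at $-x$, together with $e^u\ge1+u$, gives $1-\tanh x\ge1-x-x^2/2$, which is the second half of (2.1). □

The passage from $x$ to $-x$ is a pointwise form of the argument used for Lemma 2.1 of [2]. It is needed only for the two-sided results.

PROOF OF LEMMA 3.1. The first inequality of (3.1) follows from (2.1). For the second, put

$$w(a)=-\tanh''(a)=\frac{2\sinh a}{\cosh^3a},$$

which is positive for $a>0$. As $\tanh'$ vanishes at infinity, Tonelli's theorem gives, for $x\ge0$,

$$\tanh x=\int_0^x\!\int_u^\infty w(a)\,da\,du=\int_0^\infty T_a(x)\,w(a)\,da.\tag{A.1}$$

The two outer terms are odd in $x$, so they agree on the whole line. Moreover, $\int_0^\infty|T_a(x)|\,w(a)\,da=|\tanh x|\le1$, which justifies the use of Fubini's theorem below.

The case $t=0$ is trivial. For $t>0$ we have $T_a(tX)=t\,T_{a/t}(X)$, so every $G\in\mathcal G$ satisfies

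$$\mathbb E[\tanh(tX)\mathbf 1_G]=t\int_0^\infty\mathbb E[T_{a/t}(X)\mathbf 1_G]\,w(a)\,da\le0.$$

This means that $\mathbb E[\tanh(tX)\mid\mathcal G]\le0$ a.s. □

Formula (A.1) is the classical representation of an increasing concave function as a mixture of the functions $\min(x,a)$. Truncated means are also integrated against a weight of constant sign in formula (A.5) of [2], where this handles one of the two terms. Passing first to the odd function $\tanh$ leaves no second term and no distribution function.

The next lemma isolates the use of Hölder's inequality in [2], which goes back to [4] for $p=2$. General frameworks built on exponential moment conditions of this kind are developed in [5, 7, 8].

**LEMMA A.1.** *Let $Y$ and $U$ be real random variables such that $\mathbb E[e^Y]\le1$ and $Y\ge U$ on an event $A$. Then*

$$\mathbb P(A)\le\inf_{p>1}\big(\mathbb E[e^{-(p-1)U}]\big)^{1/p}.$$

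*If $U$ is constant, then $\mathbb P(A)\le e^{-U}$.*

PROOF. For $p>1$, let $q=p/(p-1)$. Since $\mathbf 1_A\le e^{Y/q}e^{-U/q}$ and $p/q=p-1$, Hölder's inequality gives

$$\mathbb P(A)\le\big(\mathbb E[e^Y]\big)^{1/q}\big(\mathbb E[e^{-(p-1)U}]\big)^{1/p}.$$

The last assertion is Markov's inequality. □

## APPENDIX B

We prove Theorems 2.1 and 2.2. For $t>0$, set

$$Y_n=tM_n-\frac{t^2}{2}\big([M]_n+\langle M\rangle_n\big)\qquad\text{and}\qquad v_n=\frac{t^2}{2}\,\mathbb E[\Delta M_n^2\mid\mathcal F_{n-1}].$$

By (2.1) at the point $t\Delta M_n$, whose conditional mean is zero,

$$\mathbb E[e^{Y_n}\mid\mathcal F_{n-1}]\le e^{Y_{n-1}}e^{-v_n}(1+v_n)\le e^{Y_{n-1}}.$$

As $Y_0=0$, it follows that $\mathbb E[e^{Y_n}]\le1$.

Consider the three events of Section 2 with $M_n$ in place of $|M_n|$. On the event of (2.2), the choice $t=x/y$ gives

$$Y_n\ge tx-\frac{t^2y}{2}=\frac{x^2}{2y}.$$

On the event of (2.3), the choice $t=bx$ gives

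$$Y_n\ge x^2\Big(ab+\frac{b^2}{2}\big(\langle M\rangle_n-[M]_n\big)\Big)\ge x^2\Big(ab+\frac{b^2y}{2}\Big).$$

On the event of (2.4), the choice $t=bx/(1+y)$ gives

$$Y_n\ge tx\big(a+b\langle M\rangle_n\big)-\frac{t^2(1+y)}{2}\langle M\rangle_n=\frac{x^2}{1+y}\Big(ab+\frac{b^2}{2}\langle M\rangle_n\Big).$$

In each case, Lemma A.1 bounds the probability by half of the stated right-hand side. The martingale $(-M_n)$ has the same quadratic variations and so obeys the same bounds. Adding the two proves (2.2)–(2.4). □

## APPENDIX C

We prove Theorems 4.1 and 4.2. For $t>0$, set

$$Z_n=tM_n-\frac{t^2}{2}[M]_n.$$

Lemma 3.1 with $X=\Delta M_n$ and $\mathcal G=\mathcal F_{n-1}$ gives $\mathbb E[e^{Z_n}\mid\mathcal F_{n-1}]\le e^{Z_{n-1}}$. As $Z_0=0$, it follows that $\mathbb E[e^{Z_n}]\le1$.

On the event of (4.1), the choice $t=x/y$ gives

$$Z_n\ge tx-\frac{t^2y}{2}=\frac{x^2}{2y}.$$

On the event of (4.2), the choice $t=bx$ gives

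$$Z_n\ge tx\big(a+b[M]_n\big)-\frac{t^2}{2}[M]_n=x^2\Big(ab+\frac{b^2}{2}[M]_n\Big),$$

and on the smaller event of (4.3) this is at least $x^2(ab+b^2y/2)$. On the event of (4.4), the choice $t=bx/y$ gives

$$Z_n\ge tx\big(a+b\langle M\rangle_n\big)-\frac{t^2y}{2}\langle M\rangle_n=\frac{x^2}{y}\Big(ab+\frac{b^2}{2}\langle M\rangle_n\Big).$$

Lemma A.1 turns these four lower bounds into (4.1)–(4.4). □

## REFERENCES

[1] BERCU, B., DELYON, B. and RIO, E. (2015). *Concentration Inequalities for Sums and Martingales.* Springer, Cham.

[2] BERCU, B. and TOUATI, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* **18** 1848–1869. arXiv:0707.3715.

[3] BERCU, B. and TOUATI, T. (2018). New insights on concentration inequalities for self-normalized martingales. arXiv:1810.10590.

[4] DE LA PEÑA, V. H. (1999). A general class of exponential inequalities for martingales and ratios. *Ann. Probab.* **27** 537–564.

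[5] DE LA PEÑA, V. H., KLASS, M. J. and LAI, T. L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32** 1902–1933.

[6] DELYON, B. (2009). Exponential inequalities for sums of weakly dependent variables. *Electron. J. Probab.* **14** 752–779.

[7] FAN, X., GRAMA, I. and LIU, Q. (2015). Exponential inequalities for martingales with applications. *Electron. J. Probab.* **20**, no. 1, 1–22.

[8] HOWARD, S. R., RAMDAS, A., MCAULIFFE, J. and SEKHON, J. (2020). Time-uniform Chernoff bounds via nonnegative supermartingales. *Probab. Surveys* **17** 257–317.

[9] RAMDAS, A., RUF, J., LARSSON, M. and KOOLEN, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.

[10] VOVK, V. and WANG, R. (2022). Nonparametric e-tests of symmetry. arXiv:2208.08925.

[11] ZHANG, W. (2020). Dzhaparidze–van Zanten type inequalities for self-normalized martingales. arXiv:2005.04575.
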